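\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\dinf}{\partial_\infty}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\artanh}{\operatorname{artanh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[CMC hypersurfaces with degenerate asymptotic boundary]{Constant mean curvature hypersurfaces with degenerate asymptotic boundary in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

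\begin{abstract}
We solve the Asymptotic Plateau Problem for hypersurfaces of constant mean curvature $\sigma\in[0,n)$ in $\HH^{n+1}$ for two classes of boundaries that need not separate the sphere at infinity, with the exact range of $\sigma$ in each case. In $\HH^3$, the boundary of every simply connected domain omitting more than one point spans a properly embedded stable plane of mean curvature $\sigma$ when $\sigma>\sigma_*=1.3044\ldots$, whereas a circular arc spans no surface when $\sigma\le\sigma_*$. The constant $\sigma_*$ comes from Euler's figure-eight elastica. In $\HH^{n+1}$, a closed submanifold of dimension $k\le n-2$ at infinity spans a hypersurface of mean curvature $\sigma$ if and only if
$$k>\tfrac{n-2}{2}\qquad\text{and}\qquad \sigma\ge 2\sqrt{(k+1)(n-k-1)}.$$
The necessity of this condition follows from a lower bound for the Hausdorff dimension of an arbitrary asymptotic boundary. In the cases of non-existence, the modified mean curvature flow leaves every compact set.
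\end{abstract}

\maketitle

\section{Introduction}

The study of complete minimal submanifolds of $\HH^{n+1}$ with prescribed boundary on the sphere at infinity $\Sp^n$ began with Anderson \cite{A82}, \cite{A83}. The corresponding problem for hypersurfaces of constant mean curvature (CMC) $\sigma\in[0,n)$ was solved by Tonegawa \cite{T96} and by Alencar and Rosenberg \cite{AR97} when the boundary is a closed hypersurface of $\Sp^n$. Here and below $n\ge2$, and the mean curvature is the sum of the principal curvatures. Nelli and Spruck \cite{NS96} and Guan and Spruck \cite{GS00} found smooth graphical solutions for mean convex and for star-shaped boundaries. In $\HH^3$, Coskunuzer \cite{C16}, \cite{C19} proved that every Jordan curve spans a properly embedded CMC plane for every $\sigma\in[0,2)$.

Lin and Xiao \cite{LX12} proposed to reach such hypersurfaces by the modified mean curvature flow (MMCF), which in our sign convention reads
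\begin{equation}\label{MMCF}
\frac{\partial\mathbf F}{\partial t}=(\sigma-H)\nu .
\end{equation}
Allmann, Lin and Zhu \cite{ALZ} showed that this flow exists for all time from any entire locally Lipschitz radial graph. They noted that it does not converge from a horosphere, whose asymptotic boundary has degenerated to a point, and they raised the question of how much degeneracy is compatible with convergence.

Behind this lies a stationary question: \emph{which degenerate sets span a CMC hypersurface at all?} In the existence theorems above the boundary separates two open subsets of $\Sp^n$, and each of them carries equidistant spheres that serve as barriers. For an arc, a dendrite or a submanifold of higher codimension, the barriers on one side are missing, and approximate solutions may disappear to infinity. Obstructions concerning isolated points go back to do Carmo and Lawson \cite{dCL} and to do Carmo, Gomes and Thorbergsson \cite{dCGT}. Examples with $\sigma$ close to $n$, asymptotic to limit sets of convex cocompact groups, come from the foliations of Mazzeo and Pacard \cite{MP11}; see also the recent work of Gaia, Mazzeo and Miranda \cite{GMM}.

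In this paper we determine the exact range of $\sigma$ in two basic situations. We write $\dinf X$ for the set of limit points in $\Sp^n$ of a set $X\subset\HH^{n+1}$. Let $\sigma_*=1.3044\ldots$ be the root in $(0,2)$ of
\begin{equation}\label{sigmastar}
\int_0^{\pi/2}\Big(2\sqrt{1-\mu\sin^2\phi}-\frac1{\sqrt{1-\mu\sin^2\phi}}\Big)\,d\phi=0,\qquad \mu=\frac{2+\sigma_*}{4}.
\end{equation}
There is exactly one root, since the integral is decreasing in $\mu$, is positive at $\mu=\frac12$, and tends to $-\infty$ as $\mu\to1$. Our main theorem covers every domain to which the Riemann mapping theorem applies.

\begin{theorem}\label{main}
{\rm(i)} Let $\sigma_*<\sigma<2$, and let $\Omega\subset\Sp^2$ be a simply connected domain whose complement has more than one point. Then there is a properly embedded stable surface $\Sigma\subset\HH^3$ of constant mean curvature $\sigma$, diffeomorphic to a plane, with $\dinf\Sigma=\partial\Omega$.

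{\rm(ii)} No properly immersed surface in $\HH^3$ with $|H|\le\sigma_*$ has its asymptotic boundary contained in a proper closed arc of a round circle. In particular, {\rm(i)} fails for every $\sigma\in[0,\sigma_*]$.
\end{theorem}

In higher dimensions the usual singularities must be allowed. By a \emph{$\sigma$-hypersurface} we mean the boundary of a set $E$ of locally finite perimeter which is stationary for
$$\mathcal I_\sigma(E)=\Per(E)-\sigma\operatorname{Vol}(E),$$
this boundary being smooth and embedded outside a closed set of Hausdorff dimension at most $n-7$. For $n\le6$ it is a smooth, properly embedded hypersurface of constant mean curvature $\sigma$.

\begin{theorem}\label{codim}
Let $\Lambda\subset\Sp^n$ be a closed $C^1$ submanifold of dimension $k\le n-2$, and let $0\le\sigma<n$. There is a $\sigma$-hypersurface $\Sigma$ with $\dinf\Sigma=\Lambda$ if and only if
\begin{equation}\label{condition}
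k>\frac{n-2}{2}\qquad\text{and}\qquad\sigma\ge2\sqrt{(k+1)(n-k-1)}.
\end{equation}
\end{theorem}

For example, a knot or link in $\Sp^3$ spans a smooth, properly embedded hypersurface of mean curvature $\sigma<3$ in $\HH^4$ exactly when $\sigma\ge2\sqrt2$. The necessity of \eqref{condition} is a special case of the following estimate.

\begin{theorem}\label{dimension}
Let $\Sigma\subset\HH^{n+1}$ be a properly immersed hypersurface, or the support of a nonzero $n$-varifold, with $|H|\le\sigma<n$. Then
\begin{equation}\label{exponent}
\mathcal H^{s}(\dinf\Sigma)>0,\qquad\text{where}\quad s=\frac{n-2+\sqrt{n^2-\sigma^2}}{2}.
\end{equation}
\end{theorem}

The horosphere in \cite{ALZ} is thus one instance of a general phenomenon.

\begin{corollary}\label{flow}
Let $0\le\sigma<n$, and let $K\subset\Sp^n$ be compact. Assume that $\mathcal H^s(K)=0$, or that $n=2$, $\sigma\le\sigma_*$ and $K$ is a proper arc of a circle. Let $\Sigma_t$, $t\ge0$, be a smooth solution of \eqref{MMCF} that is proper on bounded time intervals, with $\dinf\bigcup_{t\le t_0}\Sigma_t\subset K$ for all $t_0$. Then $\Sigma_t$ leaves every compact set as $t\to\infty$.
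\end{corollary}

\begin{remark}
The exponent $s$ decreases from $n-1$ to $\frac{n-2}2$ as $\sigma$ goes from $0$ to $n$. The latter value is the critical dimension of Loewner and Nirenberg \cite{LN74} for complete conformal metrics of negative scalar curvature. By Theorem \ref{codim}, the exponent is optimal whenever it is an integer. We do not know the optimal exponent otherwise. We also do not prove uniqueness of the hypersurfaces in Theorems \ref{main} and \ref{codim}, or convergence of the MMCF to them.
\end{remark}

We work with the largest weak subsolution having given boundary at infinity. The notion of subsolution is due to White \cite{W16}, and the idea of taking the largest one is familiar from outermost horizons \cite{AM09}, \cite{E09}. The main difficulty is to show that it is not empty. For Theorem \ref{codim} we use a tube around a minimal variety of dimension $k+1$. For Theorem \ref{main} we slide the balls inscribed in an elastica across the boundary and show that they cannot pass. This is a two-point maximum principle in the spirit of Andrews \cite{An12} and Brendle \cite{B13}.

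Section \ref{prelim} collects notation and known results. In Section \ref{enclose} we enclose subsolutions by CMC hypersurfaces. Section \ref{height} contains the main estimate (Theorem \ref{heightest}) and shows that its range is sharp. Theorem \ref{main} is proved in Section \ref{proofmain}, and the remaining results in Section \ref{proofrest}.

\section{Preliminaries}\label{prelim}

The mean curvature of the boundary of a domain is $H=\operatorname{div}\nu$, where $\nu$ is the outward unit normal. Thus balls have $H>0$. In the half-space model of $\HH^3$, with height $z$ and vertical unit vector $\ve$, the Euclidean mean curvature $H_E$ and normal $\nu_E$ satisfy
\begin{equation}\label{HE}
H=zH_E-2\langle\nu_E,\ve\rangle .
\end{equation}
For a sequence of sets, $\limsup X_j$ is the set of all subsequential limits of points $x_j\in X_j$.

Let $\tr_m$ denote the sum of the $m$ smallest eigenvalues. Following \cite{W16}, a closed subset $Z$ of $\HH^{n+1}$, or of an open subset of it, is an \emph{$(m,\sigma)$-set} if
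\begin{equation}\label{mset}
\tr_m\nabla^2f(x)\le\sigma|\nabla f(x)|
\end{equation}
whenever $f\in C^2$ and $f|_Z$ has a local maximum at $x$. We always have $m\le n$. Applying \eqref{mset} to $e^{\lambda f}$ and letting $\lambda\to\infty$, we find an $m$-plane $P$ at $x$ with
\begin{equation}\label{geom}
P\perp\nabla f,\qquad \tr_P\nabla^2f\le\sigma|\nabla f| .
\end{equation}
The support of an $m$-varifold with $|H|\le\sigma$ is an $(m,\sigma)$-set \cite{W16}. The following properties come directly from the definition; for (b), first make the maximum strict.
\begin{itemize}
\item[(a)] A closed smooth domain with $H\le\sigma$ is an $(n,\sigma)$-set.
\item[(b)] The closure of a union of $(m,\sigma)$-sets is an $(m,\sigma)$-set. So is the $\limsup$ of a sequence of $(m,\sigma_j)$-sets with $\sigma_j\to\sigma$.
\item[(c)] If $Z$ is an $(m,\sigma)$-set, $Y$ is closed, and $Y\setminus Z$ is an $(m,\sigma)$-set in $\HH^{n+1}\setminus Z$, then $Z\cup Y$ is an $(m,\sigma)$-set.
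\end{itemize}

The distance $t_\Pi$ to a closed geodesic half-space $\Pi$ satisfies, outside $\Pi$,
\begin{equation}\label{hess}
\nabla^2t_\Pi=\tanh t_\Pi\,(g-dt_\Pi^2).
\end{equation}
Given a compact set $K\subset\Sp^n$, call $\Pi$ \emph{admissible} if $K$ lies in the interior of $\dinf\Pi$. The closed convex set
$$W_\rho(K)=\{x: t_\Pi(x)\le\rho\text{ for all admissible }\Pi\}$$
satisfies $\dinf W_\rho(K)\subset K$.

\begin{lemma}\label{barrier}
If $Z$ is an $(m,\sigma)$-set with $\sigma<m$ and $\dinf Z\subset K$, then $Z\subset W_\rho(K)$, where $\rho=\artanh(\sigma/m)$.
\end{lemma}

\begin{proof}
For admissible $\Pi$ the set $Z\setminus\Pi$ is bounded. If it is not empty, then $t_\Pi|_Z$ attains a positive maximum. There $m\tanh t_\Pi\le\sigma$ by \eqref{geom} and \eqref{hess}.
\end{proof}

For $0\le\sigma<n$, let the \emph{hull} $Z_\sigma(K)$ be the closure of the union of all $(n,\sigma)$-sets $Z$ with $\dinf Z\subset K$. By (b) and Lemma \ref{barrier}, it is the largest such set. It may be empty. It is invariant under all isometries preserving $K$, and it contains the half-space over any round ball in $K$.

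We will use three known results.
\begin{itemize}
\item[(R1)] Fix $C,r_0>0$, and consider the sets $E$ such that $\Per(E;B)\le\Per(F;B)+C|E\triangle F|$ whenever $E\triangle F\Subset B$ and $B$ is a ball of radius $r_0$. This class is compact in $L^1_{\rm loc}$, with convergence of perimeter measures. The boundary of the closed representative of such a set is a $C^{1,\alpha}$ hypersurface outside a closed set of dimension at most $n-7$. See \cite[Part III]{M12} and \cite[Appendix A]{E09}.
\item[(R2)] A compact Lipschitz cycle in $\HH^{n+1}$, with coefficients in $\mathbb Z$ or $\mathbb Z_2$, bounds a mass-minimizing chain. This chain is stationary away from the cycle and is supported in the convex hull of the cycle \cite{F69}.
\item[(R3)] A complete two-sided stable CMC surface in $\HH^3$ satisfies $|A|\le C_0$ for an absolute constant $C_0$ \cite{RST}. Stability means that the second variation of $\mathcal I_\sigma$ is nonnegative for all compactly supported variations.
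\end{itemize}

\section{Enclosing hypersurfaces}\label{enclose}

In the next two statements $Z$ is a nonempty $(m,\sigma)$-set with $\sigma<m$ and $\dinf Z\subset K\ne\Sp^n$. We put $d=\dist(\cdot,Z)$, $N_r=\{d<r\}$ and
$$\Phi(r)=m\tanh r+(n-m)\coth r+\sigma(1-\tanh^2r).$$

\begin{lemma}\label{laplace}
We have $\Delta d\le\Phi(d)$ on $\{d>0\}$ in the sense of distributions.
\end{lemma}

\begin{proof}
The function $d$ is locally semiconcave on $\{d>0\}$. It therefore suffices to consider a point $x$ where $d$ has a second order Taylor expansion. Let $r=d(x)$ and $T=\tanh r$, and let $y\in Z$ be the point nearest to $x$. The Hessian of $d$ vanishes in the direction $\nabla d$, and on the orthogonal complement it has eigenvalues $\kappa_1\le\dots\le\kappa_n\le1/T$.

Take a smooth hypersurface $S$ through $x$ with normal $\nabla d$, with the same principal directions, and with principal curvatures $k_i=\kappa_i-\epsilon$. Near $x$ we have $S\subset\{d\ge r\}$. Since $k_i<1/T$, the parallel hypersurface $S'$ at distance $r$ is smooth near $y$, with principal curvatures
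$$\frac{k_i-T}{1-k_iT}\ \ge\ \frac{k_i-T}{1-T^2}.$$
Points near $y$ on the side of $S'$ facing $S$ have distance less than $r$ from $S$, so they are not in $Z$. Hence \eqref{geom} applies to the signed distance from $S'$ and gives $\sum_{i\le m}k_i\le mT+\sigma(1-T^2)$. Now let $\epsilon\to0$ and use $\kappa_i\le1/T$ for $i>m$.
\end{proof}

\begin{proposition}\label{enclosing}
Let $r>0$ and $\Phi(r)\le\tau<n$. There is a closed set $E$ with
$$N_r\subset E\subset W_\rho(K),\qquad\rho=\max\{r+\artanh(\sigma/m),\ \artanh(\tau/n)\},$$
such that $\partial E$ is a $\tau$-hypersurface. Moreover, $E$ minimizes $\mathcal I_\tau$ under compactly supported changes among the sets that contain $N_r$.
\end{proposition}

\begin{proof}
Suppose that $N_r\setminus F$ is relatively compact in an open subset of $\{d>0\}$ on which $\Phi(d)\le c$. The divergence theorem for $\nabla d$ on $N_r\setminus F$ gives
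\begin{equation}\label{calib}
\mathcal I_\tau(F\cup N_r)\le\mathcal I_\tau(F)+(c-\tau)|N_r\setminus F|,
\end{equation}
the functionals being computed in a large ball. To justify this, average $d$ over isometries close to the identity. This produces smooth $1$-Lipschitz functions with Laplacian at most $c$, whose gradients converge to $\nabla d$ almost everywhere. By the coarea formula we obtain \eqref{calib} with $r$ replaced by almost any $r'<r$. Lower semicontinuity then gives it for $r$.

Exhaust $\HH^{n+1}$ by concentric balls $B_j$. Let $E_j$ minimize $\mathcal I_\tau$ in $B_{j+1}$ among the sets that contain $N_r$ and agree with $N_r$ outside $B_j$. By Lemma \ref{barrier} we have $N_r\subset W_\rho(K)$. For admissible $\Pi$, intersecting $E_j$ with $\{t_\Pi\le\rho\}$ lowers $\mathcal I_\tau$ by at least
$$\int_{E_j\cap\{t_\Pi>\rho\}}(n\tanh t_\Pi-\tau).$$
The integrand is positive, so $E_j\subset W_\rho(K)$ up to a null set.

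Let $B\subset B_j$ be a ball of radius $r/4$, and let $E_j\triangle F\Subset B$. If $B\subset N_r$, then $E_j$ has no perimeter in $B$. Otherwise $d\ge r/2$ on $B$, and \eqref{calib} gives
$$\mathcal I_\tau(E_j)\le\mathcal I_\tau(F\cup N_r)\le\mathcal I_\tau(F)+C|E_j\triangle F|$$
with $C$ independent of $j$. By (R1), a subsequence converges to a set $E$ with the regularity stated there. The minimizing property passes to the limit by the usual gluing of competitors, which preserves the constraint.

It remains to see that $E$ is stationary even where it touches $\partial N_r$. Let $\phi_t$ be the flow of a compactly supported vector field, and put $F=\phi_t(E)$. The set $N_r\setminus F$ has volume $O(|t|)$, and $|d-r|=O(|t|)$ on it. Since $\Phi(r)\le\tau$, inequality \eqref{calib} yields
$$\mathcal I_\tau(E)\le\mathcal I_\tau(F\cup N_r)\le\mathcal I_\tau(\phi_t(E))+O(t^2)$$
for both signs of $t$. So $E$ is stationary, and the $C^{1,\alpha}$ part of $\partial E$ is smooth.
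\end{proof}

\begin{proposition}\label{smooth}
Let $n=2$, $0<\sigma<2$ and $K\neq\Sp^2$. If $Z=Z_\sigma(K)$ is not empty, then it is a closed smooth domain, and $\partial Z$ is stable with $H=\sigma$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{enclosing} with $m=2$, small $r$ and $\tau=\Phi(r)$, and call the resulting smooth domain $E_r$. As $r\to0$ we have $\tau\to\sigma$. Hence $\limsup E_r$ is a $(2,\sigma)$-set which contains $Z$ and has asymptotic boundary in $K$. It must equal $Z$.

The set $E_r$ minimizes $\mathcal I_\tau$ among larger sets. Comparison with $E_r\cup B$ bounds the area of $\partial E_r$ in any ball $B$. The second variation is nonnegative on nonnegative functions, and so on all functions. Thus (R3) bounds the curvature of $\partial E_r$.

Let $x\in\partial Z$. Along a subsequence, and in a small cylinder around $x$, the surface $\partial E_r$ consists of a fixed positive number of ordered graphs. These converge smoothly to graphs that pass through $x$ and are tangent to each other there. The region between two consecutive graphs cannot lie outside $E_r$. Indeed, filling it in over a disk of small radius $\eta$ would remove area about $2\pi\eta^2$, add area $O(\eta^3)+o(1)$, and increase the volume. So there are at most two graphs, and if there are two, then $E_r$ lies between them. In that case the two limits touch at $x$, and the upper and lower one have mean curvatures $\sigma$ and $-\sigma$ with respect to the upward normal. This forces $\sigma\le-\sigma$, which is false. Hence there is a single graph, and the proposition follows.
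\end{proof}

\section{Height estimates in $\HH^3$}\label{height}

\subsection{The critical profile}
For $0<z\le1$ define $\beta\in[0,\pi)$ and $w(z)$ by
$$\cos\beta=z^2-\frac{\sigma_*}2(1-z^2),\qquad w(z)=\int_z^1\cot\beta\,dz .$$
The substitution $z=\cos\phi$ shows that \eqref{sigmastar} is the condition $w(0)=0$. The function $w$ is strictly concave. So
$$\mathcal T=\{(p,z)\in\R^2:\ 0<z\le1,\ |p|\le w(z)\}$$
is a convex drop with its vertex at the origin. At $(w(z),z)$ its boundary has outward normal $(\sin\beta,\cos\beta)$ and curvature $\kappa=(2+\sigma_*)z$. This boundary is one lobe of Euler's figure-eight elastica, and
\begin{equation}\label{model}
z\kappa-2\cos\beta=\sigma_* .
\end{equation}
By \eqref{HE}, the horizontal cylinder over $\mathcal T$ has $H=\sigma_*$. It belongs to the classical family of parabolic rotation surfaces \cite{dCD}.

The disk centered on the $z$-axis and tangent to $\partial\mathcal T$ at $(\pm w(z),z)$ has radius $R=w/\sin\beta$, and its center has height $\zeta=z-R\cos\beta$. Put $\lambda=1-\kappa R$. Since $\kappa$ decreases as $\beta$ increases,
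$$\frac{\sin\beta}\kappa-w=\int_0^\beta\sin\beta\;d\Big(\frac1\kappa\Big)>0,$$
and so $\lambda>0$ for $\beta>0$. From $dw=\kappa^{-1}\cos\beta\,d\beta$ and $dz=-\kappa^{-1}\sin\beta\,d\beta$ we get
$$dR=\frac{\lambda\cos\beta}{\kappa\sin\beta}\,d\beta,\qquad d\zeta=-\frac{\lambda}{\kappa\sin\beta}\,d\beta .$$
Let $R_0=1/(2+\sigma_*)$ and $\zeta_0=1-R_0$. Then $R$ is a smooth function of $\zeta\in(0,\zeta_0)$, with $R(0+)=0$, $R(\zeta_0-)=R_0$ and
\begin{equation}\label{R}
R'(\zeta)=-\cos\beta,\qquad R''(\zeta)=-\frac{\kappa\sin^2\beta}{\lambda}.
\end{equation}
We extend it by $R(\zeta)=1-\zeta$ on $[\zeta_0,1)$. The extension is concave and $C^1$. It satisfies $R\le\sigma_*\zeta/2$, and $\zeta+R(\zeta)<1$ for $\zeta<\zeta_0$.

An \emph{$h$-ball} is an open Euclidean ball whose center has some height $\zeta\in(0,h)$ and whose radius is $hR(\zeta/h)$. It lies in $\{0<z<h\}$. By concavity, the radius is nondecreasing in $h$ for a fixed center.

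\subsection{The lower estimate}
The next theorem is the main estimate of the paper. Its constant does not depend on how thin the interior of $K$ is.

\begin{theorem}\label{heightest}
For $\sigma\in(\sigma_*,2)$ there is $L=L(\sigma)$ with the following property. Let $K\ne\Sp^2$ be compact, and let $a\neq b$ lie in the same component of the interior of $K$. Then $Z_\sigma(K)$ contains a piecewise smooth path from $a$ to $b$ which stays within distance $L$ of the geodesic $ab$ and coincides with it near both ends.
\end{theorem}

\begin{proof}
Put $a=0$ and $b=\infty$ in the half-space model $\mathbb C\times(0,\infty)$. We use the coordinates
$$(u,z)\in(\mathbb C/2\pi i\mathbb Z)\times(0,\infty),\qquad (u,z)\mapsto(e^u,ze^{t}),\quad t=\operatorname{Re}u .$$
The hyperbolic metric becomes $z^{-2}(|du|^2+(dz+z\,dt)^2)$. It differs from the locally hyperbolic metric $g_0=z^{-2}(|du|^2+dz^2)$ by $O(z)$ in the $C^1$ norm of $g_0$. So the mean curvatures of a surface in the two metrics differ by $O(z)(1+|A|)$.

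From now on ``Euclidean'' refers to $|du|^2+dz^2$, and $\nu$ is the Euclidean outward normal of $Z=Z_\sigma(K)$. By Proposition \ref{smooth}, (R3) and \eqref{HE}, there is $\epsilon=\epsilon(\sigma)\in(0,\frac12)$ such that
\begin{equation}\label{strict}
zH_E>\sigma_*+2\langle\nu,\ve\rangle\qquad\text{on }\partial Z\cap\{z<\epsilon\}.
\end{equation}

Let $U$ be the closure of the complement of $Z$, and let $U_h=U\cap\{z<h\}$. Choose a simple arc $\ell$ from $a$ to $b$ in the interior of $K$. The angle $\operatorname{Im}u$ has a continuous real branch $\theta_0$ off $\ell$. Since $Z$ contains a half-space at each point of $\ell$, the coordinate $t$ is bounded on $U_\epsilon$, and there is $\delta\in(0,\epsilon)$ with $\dist(u,\ell)>\delta$ on $U_\delta$.

Call $h\in(0,\epsilon)$ \emph{good} if $\operatorname{Im}u$ has a continuous branch $\theta$ on $U_h$, equal to $\theta_0$ on $U_h\cap U_\delta$, such that any two points of $U_h$ in a common $h$-ball are \emph{compatible}, meaning that $|\theta(x)-\theta(x')|<\pi$. For points at Euclidean distance less than $1$, this difference is less than $1$ or greater than $2\pi-1$. Compatibility is therefore locally constant among such pairs. We will show that every $h<\epsilon$ is good.

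Since $R\le\sigma_*\zeta/2$, there is $\delta'>0$ such that any closed $h$-ball meeting $\{z<\delta'\}$ lies in $\{z<\delta\}$. Points of $U$ in such a ball are compatible. In particular, small $h$ are good.

By \eqref{strict}, the function $z$ has no local minimum on $U_\epsilon$. So each component of $U_h$ meets $U_\delta$, and $\theta$ is unique when it exists. Suppose that the supremum $h_0$ of the good numbers is less than $\epsilon$. Then $h_0$ is good, by this uniqueness and because the balls are open. In Steps 1 and 2, which are local, we rescale so that $h_0=1$.

\medskip
\emph{Step 1. Two points $x_1,x_2\in U_1$ in a common closed $1$-ball are compatible.}

Suppose not. Let the ball have center $C$ at height $\zeta$ and radius $R=R(\zeta)$. For $C'$ near $C$ and $\xi_i\in U$ near $x_i$, set
$$g_i=|\xi_i-C'|-R(z(C')).$$
The points $\xi_1,\xi_2$ are incompatible, so $\max(g_1,g_2)\ge0$. At the initial configuration both $g_i$ are nonpositive.

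Write $\cos\beta=-R'(\zeta)$ and $e_i=(x_i-C)/R$. If $g_i$ vanishes initially, its gradient with respect to $C'$ is $\cos\beta\,\ve-e_i$. This vector is not zero, for otherwise $\cos\beta=1$ and $z(x_i)=1$. Hence both $g_i$ vanish initially, and their gradients point in opposite directions:
\begin{equation}\label{balance}
\mu_1e_1+\mu_2e_2=\cos\beta\,\ve,\qquad\mu_i>0,\quad\mu_1+\mu_2=1 .
\end{equation}
Moreover $x_i\in\partial Z$ and $\nu(x_i)=e_i$. Otherwise we could make $g_i$ negative by moving $\xi_i$, and then make the other function negative by a much smaller move of $C'$.

Since $e_1\ne e_2$, we have $\cos\beta<1$ and so $\zeta<\zeta_0$. Let $z,\kappa,\lambda$ be the values on $\partial\mathcal T$ belonging to this $\beta$, and let $z_i=z(x_i)$. By \eqref{balance}, $\sum\mu_iz_i=\zeta+R\cos\beta=z$. Thus the numbers $\omega_i=z_i/z$ satisfy
\begin{equation}\label{weights}
\mu_1\omega_1+\mu_2\omega_2=1 .
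\end{equation}

Move $C'$ along a line with velocity $Y\perp e_1-e_2$, and move $\xi_i$ along $\partial Z$ with velocity $X_i$. By \eqref{balance} we have $\langle Y,e_i\rangle=\cos\beta\langle Y,\ve\rangle$, so both $g_i$ are stationary. Adding a second order multiple of $e_1-e_2$ to $C'$, we can make $g_1''=g_2''$ without changing $\sum\mu_ig_i''$. This sum must therefore be nonnegative:
\begin{equation}\label{second}
\sum_i\mu_i\Big(\frac{|X_i-Y_i|^2}{R}-A_i(X_i,X_i)\Big)-R''(\zeta)\langle Y,\ve\rangle^2\ge0 .
\end{equation}
Here $A_i$ is the Euclidean second fundamental form at $x_i$, and $Y_i=Y-\langle Y,e_i\rangle e_i$. Note that
\begin{equation}\label{Yi}
|Y_1|^2=|Y_2|^2=|Y|^2-\cos^2\beta\,\langle Y,\ve\rangle^2\ge\sin^2\beta\,|Y|^2 .
\end{equation}

By \eqref{balance}, some plane $P$ contains $e_1$, $e_2$ and $\ve$. We apply \eqref{second} twice. First let $Y$ be a unit normal of $P$, and let $X_i=\omega_iY$. The last term of \eqref{second} then vanishes. Next take $Y\in P$ orthogonal to $e_1-e_2$ with $|Y_i|=\lambda$, and let $X_i=\omega_iY_i/\lambda$. By \eqref{R} and \eqref{Yi}, we then have $-R''\langle Y,\ve\rangle^2\le\kappa\lambda$. The two choices of $X_i$ are orthogonal and have length $\omega_i$. Adding the two inequalities and using \eqref{weights}, we find
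\begin{equation}\label{sum}
0\le\sum_i\mu_i\omega_i^2\Big(\frac2R-H_E(x_i)\Big)+\frac{(1-\lambda)^2-2}{R}+\kappa\lambda .
\end{equation}
On the other hand, $z_i=\zeta+R\langle e_i,\ve\rangle$, so \eqref{strict} gives
$$\frac2R-H_E(x_i)<\frac{2\zeta-\sigma_*R}{Rz_i}.$$
By \eqref{weights} and \eqref{model}, the sum over $i$ in \eqref{sum} is strictly less than
$$\frac{2\zeta-\sigma_*R}{Rz}=\frac2R-\frac{\sigma_*+2\cos\beta}{z}=\frac2R-\kappa .$$
As $1-\lambda=\kappa R$, we arrive at $0<-\kappa+\kappa^2R+\kappa\lambda=0$, a contradiction.

\medskip
\emph{Step 2. The branch $\theta$ extends continuously to $U\cap\{z\le1\}$, and any two points of this set in a common closed $1$-ball are compatible.}

Let $x\in U$ with $z(x)=1$. Let $B_0$ be the $1$-ball of radius $R_0$ whose top point is $x$. Every closed $1$-ball containing $x$ lies in $\overline{B_0}$. By Step 1, it suffices to prove two things:
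\begin{itemize}
\item all points of $U_1$ close enough to $x$ are compatible with each other;
\item for each $x'\in\overline{B_0}\setminus\{x\}$, there are points $\xi\in U_1$ arbitrarily close to $x$ that lie in a closed $1$-ball together with $x'$.
\end{itemize}
The second assertion is clear if $U\cap B_0$ accumulates at $x$.

Suppose first that $x$ is interior to $U$, or that $\nu(x)\ne\ve$. The vector $v=-\ve$, respectively $v=\nu(x)-\ve$, points strictly downward and strictly into $U$. So $x+\eta v\in U\cap B_0$ for small $\eta>0$. Fix such an $\eta$. For $\xi\in U_1$ close to $x$, the short segment from $\xi$ to $\xi+\eta v$ lies in $U_1$ and ends in $B_0$. Both assertions follow.

Otherwise, $U=\{z\ge\varphi(p)\}$ near $x$, in horizontal coordinates $p=(p_1,p_2)$ centered at $x$. Here $D\varphi(0)=0$, and $-\Delta\varphi(0)>1/R_0$ by \eqref{strict}. Assume that $-\varphi_{11}(0)>1/R_0$ for some choice of axes. Then the points of the graph over $(\pm\eta,0)$ lie in $B_0$ for small $\eta>0$. Fix such an $\eta$. A point $\xi\in U_1$ close to $x$ can be moved down to the graph. Since $\varphi$ is concave in $p_1$, it can then be moved along the graph, with $p_2$ fixed and without ascending, until $p_1=\pm\eta$. This short path lies in $U_1$ and ends in $B_0$. Again both assertions follow.

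In the remaining case both eigenvalues of $-D^2\varphi(0)$ are at most $1/R_0$, and hence both are positive. Then $U_1$ retracts near $x$ onto the graph over a punctured disk. This is connected, which proves the first assertion. For the second, let $C$ be the center of $B_0$, and write $x'-C=\varrho v+\eta\ve$ with $\varrho\ge0$ and $v$ a horizontal unit vector. For small $s>0$ consider the $1$-ball $B_s$ with center
$$C_s=C+\sqrt{R_0s}\;v-s\ve .$$
Its radius is $R_s=R_0+s+o(s)$, so its top has height $1-o(s)$. The point $\xi_s$ of the graph vertically above $C_s$ has height at most $1-cs$ for some $c>0$, and it tends to $x$. Thus $\xi_s\in B_s$. Finally,
$$|x'-C_s|^2-R_s^2=\big(|x'-C|^2-R_0^2\big)-2\varrho\sqrt{R_0s}+(2\eta-R_0)s+o(s).$$
This is negative for small $s$, because $x'\in B_0$, or $\varrho>0$, or $\eta=-R_0$. So $x'\in B_s$ as well, and Step 2 is complete.

\medskip
\emph{Step 3. Conclusion.}
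A continuous branch of the angle on a closed set extends to a neighborhood of that set. Since $t$ is bounded on $U_\epsilon$, the branch $\theta$ extends to $U_h$ for some $h>h_0$. By the definition of $h_0$, there are incompatible pairs in $h_j$-balls with $h_j\downarrow h_0$. These points have heights at least $\delta'$. So a subsequence converges to an incompatible pair in a closed $h_0$-ball, contrary to Step 2. Hence every $h<\epsilon$ is good.

Choose a regular value $h\in(\epsilon/2,\epsilon)$ of $z$ on $\partial Z$. Then $U\cap\{z=h\}$ is a compact subsurface of the cylinder $\{z=h\}$, and the angle has a continuous branch on it. Its boundary curves are therefore contractible. Outside the disks they bound, the two ends of the cylinder can be joined by a path, and this path lies in $Z$. The cylinder has hyperbolic distance at most $L=\operatorname{arsinh}(2/\epsilon)$ from the geodesic $ab$. We finish the path inside the half-spaces that $Z$ contains at $a$ and at $b$.
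\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{arc}
If $I$ is a proper closed arc of a round circle, then $Z_{\sigma_*}(I)$ is empty.
\end{proposition}

\begin{proof}
Use half-space coordinates $(p,y,z)$ with $I=\{(0,y,0):|y|\le1\}$, and suppose that $Z=Z_{\sigma_*}(I)$ is not empty. It is invariant under the group $G$ of hyperbolic translations fixing $(0,\pm1,0)$. The orbits of $G$ are circular arcs joining these two points, and each meets the plane $\{y=0\}$ once, orthogonally. At the intersection point $x$ the orbit has Euclidean curvature vector $-2x/(1+|x|^2)$. The section $Q=Z\cap\{y=0\}$ is nonempty and Euclidean bounded, and its closure meets $\{z=0\}$ at most at the origin. Let $h_1>0$ be its maximal height.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\frac13]$ and $\chi=0$ on $[\frac23,1]$. Let $\mathcal T_\delta$ be defined as $\mathcal T$, with $w_\delta=w+\delta\chi$ in place of $w$. Since $w_\delta-zw_\delta'\ge w-zw'>0$, we have $\langle x,\nu_E\rangle>0$ on $\partial\mathcal T_\delta\cap\{z>0\}$. As $w_\delta(0)>0$, there is a least $h\ge h_1$ with $Q\subset h\mathcal T_\delta$, and there is a contact point $x$ of positive height.

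Thus $Z$ touches the boundary of $G\cdot h\mathcal T_\delta$ from inside at $x$. By \eqref{HE}, the mean curvature of this boundary at $x$ is
$$H=H_\delta+\frac{2z\langle x,\nu_E\rangle}{1+|x|^2},$$
where $H_\delta$ is the mean curvature of the horizontal cylinder over $h\mathcal T_\delta$. If $z/h\notin[\frac13,\frac23]$, then $H_\delta=\sigma_*$ and the second term is positive. Otherwise $H_\delta\ge\sigma_*-C\delta$, and the second term is at least $ch_1^2/(1+h_1^2)$, with $c,C>0$ independent of $h$ and of $\delta\le1$. For small $\delta$ we get $H>\sigma_*$ in both cases. This contradicts \eqref{geom}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}
Part (ii) follows from Proposition \ref{arc}. For part (i), let $K=\Sp^2\setminus\Omega$. This is a connected compact set with more than one point. Let $K_j$ be its closed $\frac1j$-neighborhood, for large $j$, and put $Z=Z_\sigma(K)$ and $Z_j=Z_\sigma(K_j)$. By (b), the sets $Z_j$ decrease to $Z$. By (c), (R2) and maximality, each of these hulls has the following property:
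\begin{equation}\label{fill}
\text{a minimizing $2$-chain whose boundary lies in the hull is supported in the hull.}
\end{equation}

For distinct $a,b\in K$, let $\gamma^j_{ab}\subset Z_j$ be a path given by Theorem \ref{heightest}. Every closed ball of radius $L$ centered on the geodesic $ab$ meets every $Z_j$. So $Z$ is not empty. By Proposition \ref{smooth}, it is a closed smooth domain whose boundary is stable with $H=\sigma$.

\medskip
\emph{Step 1. Some component $D$ of $Z$ has $\dinf D=K$.}

The components $D_\alpha$ of $Z$ form a locally finite family. Choose disjoint open sets $G_\alpha\supset D_\alpha$, each within distance $1$ of $D_\alpha$, and let $\chi_\alpha$ be their characteristic functions. In any given compact set, $Z_j$ lies in $\bigcup G_\alpha$ for large $j$. Below, all functions $f$ are smooth on the closed ball $\HH^3\cup\Sp^2$.

For each pair of distinct points $a,b\in K$, fix $f_{ab}$ equal to $0$ near $a$ and to $1$ near $b$, and set
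$$n^j_\alpha(a,b)=\int_{\gamma^j_{ab}}\chi_\alpha\,df_{ab}.$$
If $f$ is constant near $a$ and near $b$, then for large $j$
\begin{equation}\label{period}
\int_{\gamma^j_{ab}}\chi_\alpha\,df=n^j_\alpha(a,b)\,(f(b)-f(a)).
\end{equation}
Indeed, $\tilde f=f-f(a)-(f(b)-f(a))f_{ab}$ vanishes near $a$ and $b$. So $\chi_\alpha\tilde f$ is a compactly supported primitive of $\chi_\alpha\,d\tilde f$ along the path.

Fix $a$ and $b$. For large $j$ we have $\sum_\alpha n^j_\alpha(a,b)=1$, and only a fixed finite set of indices can contribute. After passing to a subsequence, there is an $\alpha$ with $n^j_\alpha(a,b)\ne0$ for all $j$.

Let $c\in K\setminus\{a,b\}$, and let $\Theta$ be the closed $L$-neighborhood of the ideal triangle $abc$. This set is convex. Let $f$ be constant near each of $a,b,c$. Then $\Theta\cap\spt df$ is compact, so $\chi_\alpha\,df$ is a smooth closed form near $Z_j\cap\Theta$ for large $j$. Truncate the paths $\gamma^j_{ab},\gamma^j_{bc},\gamma^j_{ca}$ very close to $a,b,c$, and join them by geodesic segments into a loop in $Z_j\cap\Theta$. By \eqref{fill} and (R2), this loop bounds a chain in $Z_j\cap\Theta$. Stokes' theorem and \eqref{period}, applied to functions equal to $1$ near one vertex and to $0$ near the other two, give
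$$n^j_\alpha(a,b)=n^j_\alpha(b,c)=n^j_\alpha(c,a)\qquad\text{for large }j.$$
If $c\notin\dinf D_\alpha$, there is an $f$ equal to $1$ near $c$ which vanishes near $a$ and on $G_\alpha$. Then \eqref{period} gives $n^j_\alpha(c,a)=0$, a contradiction. So $\dinf D_\alpha$ contains $K\setminus\{a,b\}$, and being closed it equals $K$.

\medskip
\emph{Step 2. The set $\HH^3\setminus Z$ is connected, and $H_1(\HH^3\setminus Z;\mathbb Z)=0$.}

Since $\Omega$ is connected and disjoint from $\dinf Z$, exactly one component of $\HH^3\setminus Z$ accumulates at $\Omega$. Any other component could be added to $Z$ by (c), contrary to maximality.

Now use the ball model in $\R^3$, where $X=Z\cup K$ is compact. The set $\R^3\setminus X$ is the union of its parts inside and outside the unit sphere, glued along $\Omega$. Since $H_1(\Omega)=0$, the Mayer--Vietoris sequence shows that $H_1(\HH^3\setminus Z)\to H_1(\R^3\setminus X)$ is injective.

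Suppose that a loop $\gamma\subset\HH^3\setminus Z$ is nonzero in $H_1(\R^3\setminus X)$. By Alexander duality for smooth neighborhoods of $X$, there are smooth loops $c_j$ that have nonzero linking number with $\gamma$ and lie within Euclidean distance $o(1)$ of $X$. After a slight contraction toward the origin, they lie in $\HH^3$. Let $S_j$ be the support of a minimizing integral chain bounded by $c_j$, and let $Y=\limsup S_j$. Each $S_j$ meets $\gamma$, and therefore so does $Y$.

The loops $c_j$ leave every compact subset of $\HH^3\setminus Z$. Hence $Z\cup Y$ is a $(2,\sigma)$-set by (b) and (c). Let $\rho=\artanh(\sigma/2)$, and let $\Pi$ be admissible. For large $j$ the convex set $\{t_\Pi\le\rho+1\}$ contains $c_j$, and so it contains $S_j$. Thus $Y\subset W_{\rho+1}(K)$. Maximality gives $Y\subset Z$, which is impossible because $Y$ meets $\gamma$.

\medskip
\emph{Step 3. The surface $\Sigma=\partial D$ has the required properties.}

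It is properly embedded and stable, with $H=\sigma$. No point of $\Omega$ lies in $\dinf\Sigma$. At an interior point of $K$, the hull contains a half-space. This half-space meets $D$ and hence lies in $D$, so the point is not in $\dinf\Sigma$ either. Each point of $\partial\Omega$ is a limit both of $D$ and of its complement. Therefore $\dinf\Sigma=\partial\Omega$.

Let $D'$ be the closure of $\HH^3\setminus D$. It is connected by Step 2. The Mayer--Vietoris sequence gives
$$\widetilde H_i(\Sigma)\cong\widetilde H_i(D)\oplus\widetilde H_i(D').$$
In particular, $\Sigma$ is connected. A loop in $\Sigma$ bounds in $D$ by \eqref{fill}. Pushed slightly outward, it bounds in $\HH^3\setminus Z\subset D'$ by Step 2. So $H_1(\Sigma)=0$. A connected, noncompact, orientable surface with $H_1=0$ is a plane.
\end{proof}

\section{Proofs of Theorems \ref{codim} and \ref{dimension}}\label{proofrest}

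\begin{proof}[Proof of Theorem \ref{dimension}]
We prove \eqref{exponent} for every nonempty $(n,\sigma)$-set $Z$. Note that $s>0$, and that $q=s+1$ satisfies
$$q+\frac{\sigma^2}{4q}=n,\qquad q>\frac\sigma2 .$$
Let $\psi(t)=e^{-st}-e^{-(s+1)t}$, which is positive and decreasing for large $t$. Let $t=t_\Pi$, let $\nu$ be any unit vector, and put $\eta=|\langle\nabla t,\nu\rangle|$. Set
$$J=\frac{\psi''}{|\psi'|}+\tanh t=q-\frac qs\,e^{-t}+O(e^{-2t}).$$
By \eqref{hess},
\begin{align*}
\frac{\tr_{\nu^\perp}\nabla^2\psi(t)+\sigma|\langle\nabla\psi(t),\nu\rangle|}{|\psi'|}
&=J(1-\eta^2)+\sigma\eta-n\tanh t\ \le\ J+\frac{\sigma^2}{4J}-n\tanh t\\
&=-\Big(1-\frac{\sigma^2}{4q^2}\Big)\frac qs\,e^{-t}+O(e^{-2t}).
\end{align*}
So there is $t_0>0$ such that
\begin{equation}\label{super}
\tr_{\nu^\perp}\nabla^2\psi(t)+\sigma|\langle\nabla\psi(t),\nu\rangle|<0\qquad\text{for }t\ge t_0 .
\end{equation}

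Suppose that $\mathcal H^s(\dinf Z)=0$, and center the ball model at a point $o\in Z$. Cover $\dinf Z$ by a nonempty finite family of open round balls, of radii $r_i$, with $\sum r_i^s<\psi(t_0)$. Let $t_i$ be the distances to the half-spaces over these balls, and let $F=\sum\psi(t_i)$. Since $e^{-t_i(o)}=\tan(r_i/2)\le r_i$, we have $t_i(o)>t_0$ and $F(o)<\psi(t_0)$. The set $Z\cap\bigcap_i\{t_i\ge t_0\}$ is compact. So $F$ attains its minimum on this set, necessarily at a point where all $t_i>t_0$. There \eqref{geom}, applied to $-F$, gives a unit vector $\nu$ with
$$\tr_{\nu^\perp}\nabla^2F+\sigma|\langle\nabla F,\nu\rangle|\ge0 .$$
This contradicts the sum of the inequalities \eqref{super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
Put $m=k+1$. If $\Sigma$ exists, then $k\ge s$ by Theorem \ref{dimension}. This means that $2m-n\ge\sqrt{n^2-\sigma^2}$, which is \eqref{condition}.

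Conversely, assume \eqref{condition}. We first span $\Lambda$ by an $(m,0)$-set, following Anderson \cite{A82}. In the ball model, let $V_j$ be the support of a minimizing chain mod $2$ with boundary $\Lambda_j=(1-\frac1j)\Lambda$. Any admissible half-space contains $V_j$ for large $j$. So $V=\limsup V_j$ is an $(m,0)$-set contained in $W_0(\Lambda)$.

Given $\xi\in\Lambda$, take a small round $(n-k)$-disk in $\Sp^n$ that meets $\Lambda$ only at its center $\xi$, transversally. Its boundary spans a totally geodesic $(n-k)$-plane $P$. For large $j$ the cycle $\Lambda_j$ links $P$ mod $2$, so $V_j$ meets $P$. The intersection points stay in a compact set, because $\dinf P$ is disjoint from $\Lambda$. Thus $V$ meets $P$. Shrinking the disk shows that $\xi\in\dinf V$. Hence $\dinf V=\Lambda$.

Since $\frac n2<m<n$, there is $r>0$ with $\tanh^2r=(n-m)/m$. For the $(m,0)$-set $V$ we then have
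$$\Phi(r)=m\tanh r+(n-m)\coth r=2\sqrt{m(n-m)}\le\sigma .$$
Proposition \ref{enclosing} with $\tau=\sigma$ gives a set $E\supset V$ with $\dinf E=\Lambda$, whose boundary $\Sigma$ is a $\sigma$-hypersurface. As $\Lambda$ has empty interior, each of its points is also a limit of the complement of $E$. Therefore $\dinf\Sigma=\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flow}]
By the proof of Theorem \ref{dimension}, or by Proposition \ref{arc}, the hull $Z_\sigma(K)$ is empty. So it suffices to show that the set $Y$ of limit points of $\Sigma_t$ as $t\to\infty$ is an $(n,\sigma)$-set with $\dinf Y\subset K$. Along \eqref{MMCF}, any smooth function $f$ on $\HH^{n+1}$ satisfies
$$\Big(\frac\partial{\partial t}-\Delta_{\Sigma_t}\Big)f=\sigma\langle\nabla f,\nu\rangle-\tr_{\nu^\perp}\nabla^2f .$$
For admissible $\Pi$, the maximum $M(t)$ of $t_\Pi$ on $\Sigma_t$ therefore satisfies $M'\le\sigma-n\tanh M$ almost everywhere on $\{M>0\}$. Hence $Y\subset W_\rho(K)$, where $\rho=\artanh(\sigma/n)$.

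Suppose that \eqref{mset} fails at a local maximum $x$ of $f|_Y$. We may assume that the maximum is strict. Then there are a small closed ball $B$ around $x$ and $c>0$ such that $\tr_n\nabla^2f\ge\sigma|\nabla f|+c$ on $B$, and such that $f\le f(x)-c$ on $\Sigma_t\cap\partial B$ for large $t$. The maximum of $f$ on $\Sigma_t\cap B$ then decreases at rate at least $c$ as long as it exceeds $f(x)-c$. This contradicts $x\in Y$.
\end{proof}

\end{document}
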